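\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}

\DeclareMathOperator\elem{E}
\DeclareMathOperator\St{St}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\Aut{Aut}

\newcommand\e{{\mathrm e}}
\newcommand\eps{\varepsilon}
\newcommand\Z{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\newcommand{\up}[2]{{^{#1}{#2}}}

\title{Finite presentability of \\ locally isotropic Steinberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Steinberg group of any reductive group of local isotropic rank at least $3$ over a finitely generated commutative ring is finitely presented. Consequently, the elementary subgroup is finitely presented if and only if its Schur multiplier is finitely generated.
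\end{abstract}

\section{Introduction}

Let $G$ be a reductive group scheme over a unital commutative ring $K$ whose localizations at maximal ideals have isotropic rank at least $3$. Voronetsky \cite{V1, V2} constructed its Steinberg group $\St_G(K)$, a perfect central extension of the elementary subgroup $\elem_G(K)$, and found its Schur multiplier. The Steinberg group separates the commutator relations between root elements from the $\mathrm K_2$-functor. A basic question is whether finitely many of these relations suffice when $K$ is finitely generated.

For Chevalley groups of rank at least $3$ the answer is positive by Rehmann--Soul\'e \cite{RS} and Splitthoff \cite{Sp}. Allcock \cite{Al} extended this to Kac--Moody groups, and Krsti\'c and McCool \cite{KM} treated linear groups over associative rings. To our knowledge, the question was open for the remaining isotropic groups over rings of arbitrary dimension, even in the presence of a global isotropic pinning. We answer it in the full generality of \cite{V1, V2}.

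\begin{theorem*}
If $K$ is a finitely generated commutative ring and $G$ is a reductive group scheme over $K$ of local isotropic rank at least $3$, then $\St_G(K)$ is finitely presented.
\end{theorem*}

There are no conditions on the type of $G$, on the residue fields, or on the singularities of $K$. The bound on the rank is sharp, since $\St(\mathsf A_2, \mathbb F_q[t])$ is not finitely presented \cite{Be, KM}. For example, the theorem covers all non-split unitary, orthogonal, and exceptional groups of isotropic rank at least $3$. It also covers $\Aut_K(P)$ for every finite projective module $P$ of rank at least $4$, although such a group may have no proper parabolic subgroups. In theorem \ref{elem} we deduce that $\elem_G(K)$ is finitely presented exactly when $\mathrm K_2^G(K)$ is finitely generated. We do not address when the latter holds.

The usual localization method \cite{Tu, V1} works with the ideals $s^m K$. In general they are not finitely generated as rings, so finitely many relations cannot control them. We replace them by finitely generated rings spanned by cones of monomials, somewhat in the spirit of Bieri and Strebel \cite{BS}. In \S\ref{s-action} we transfer Voronetsky's action on colocal Steinberg groups to such rings. In \S\ref{s-local} we prove a weak form of finite presentability over them. Here we start from Splitthoff's theorem and amalgamate split subgroups of the kind introduced by Borel and Tits \cite{BT}. The commutator identities involved are non-central versions of those in \cite{KS, V2}. Finally, in \S\ref{s-global} we glue the local pieces into a finitely presented central extension of $\elem_G(K)$ and compare it with $\St_G(K)$ using the Schur multiplier.

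\section{Preliminaries}

We write $\up g h = g h g^{-1}$ and $[g, h] = g h g^{-1} h^{-1}$. Subrings need not be unital, $A^+ = \Z \oplus A$ is the unitalization of $A$, and $A^m$ is its power as an ideal.

A group homomorphism is \textit{compact} if it factors through a finitely presented group. Given $\pi \colon \Gamma \to S$ with $\Gamma$ finitely presented, to \textit{impose} finitely many relations that hold in $S$ means to replace $\Gamma$ by the corresponding quotient. We may also freely adjoin to $\Gamma$ lifts of finitely many elements of $S$. In particular, two homomorphisms from a finitely generated group to $\Gamma$ that agree over $S$ can be made equal.

\subsection{Locally isotropic Steinberg groups}

Let $G$ be a reductive group scheme over a unital ring $\Lambda$ with an isotropic pinning $(T, \Phi)$ \cite[\S 2]{V1}, and let $t_\alpha \colon P_\alpha \to G$ be its root subgroups. The group $P_\alpha$ is the free module $\mathfrak g_\alpha$ unless $2 \alpha \in \Phi$. In that case it is the central extension of $\mathfrak g_\alpha$ by $P_{2 \alpha}$ given by a bilinear cocycle. We fix bases of all $\mathfrak g_\alpha$, so that points of $P_\alpha$ have \textit{coordinates}.

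The group $\St(\Lambda)$ has generators $x_\alpha(v)$ for $v \in P_\alpha(\Lambda)$. Its \textit{Steinberg relations} are the group laws of $P_\alpha$, the inclusions $P_{2 \alpha} \leq P_\alpha$, and the commutator formulae for roots that are not anti-parallel. For a subset $0 \in A \subseteq \Lambda$ let $\St(A)$ be the group given by the generators with coordinates in $A$ and the Steinberg relations involving only these generators.

We use the following known results. All pinnings and root systems have rank at least $3$.

\begin{itemize}
\item[(F1)] \cite[\S 7]{V1}, \cite[theorem 4]{V2}. Let $G$ have local isotropic rank at least $3$ over $K$. For every $K$-algebra $K'$ the group $\St_G(K')$ is a perfect crossed module over $G(K')$, functorially in $K'$. If $G$ has an isotropic pinning, then this is the group $\St(K')$ above, whichever pinning is used. If $K = \sum_i K s_i$ and all $G_{s_i}$ have isotropic pinnings, then for any large $m$ the image $\elem_G(K)$ of $\St_G(K)$ is generated by their root elements with coordinates in $s_i^m K$.

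\item[(F2)] \cite[\S\S 5, 6]{V1}. Let $G$ have an isotropic pinning over $B$ and $\eps \in B$ be a non-zero-divisor. Then $G(B[1/\eps])$ acts on the Steinberg group object of the pro-ring $(\eps^m B)_m$. A root element $t_\beta(c)$ acts by the commutator formula on the root subgroups that are not anti-parallel to $\beta$, and these root subgroups generate the group object.

\item[(F3)] \cite[theorem 3 and \S 5]{V2}. The group $\St_G(K)$ is a finite product of groups $\St_{G'}(K')$, where $K'$ is finite \'etale over $K$ and $G'$ is adjoint of local isotropic rank at least $3$ with constant irreducible absolute root system. The Schur multiplier of such a factor is a product of at most two quotients of the rings $K' / \langle 3, p^3 - p \rangle$ and $K' / \langle 2, (p^2 - p)(q^2 - q) \rangle$. In particular, it is finite if $K$ is finitely generated.

\item[(F4)] \cite{Sp}, \cite[theorem 1.4]{Al}. For a reduced irreducible $\Phi$ the split Steinberg group $\St(\Phi, \Z[y_1, \ldots, y_k])$ is finitely presented.
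\end{itemize}

\subsection{Root subgroups}
\label{s-coord}

Suppose that $G$ is adjoint and its pinning comes from an irreducible Tits index of relative rank $\ell \geq 3$. We recall the description of the Steinberg relations from \cite{V3} and \cite[\S\S 2.2, 4.2]{V2}. If $\Phi$ is of type $\mathsf D_\ell$ or $\mathsf E_\ell$, then $G$ is split, and we put $R = \Lambda$.

Let $\Phi$ be of type $\mathsf B_\ell$, $\mathsf C_\ell$, or $\mathsf{BC}_\ell$. The generators are $x_{ij}(p)$ with the root $\e_j - \e_i$ and $x_i(u)$ with the root proportional to $\e_i$, where $1 \leq |i|, |j| \leq \ell$, $i \neq \pm j$, $\e_{-i} = -\e_i$, $p \in R$, and $u \in \Delta$. Here $R$ is a finite $\Lambda$-algebra with a linear involution. It is associative or an octonion algebra. The relations are
\begin{equation}
\label{L}
\tag{L}
\begin{aligned}
x_{ij}(p) &= x_{-j, -i}(-\lambda_i \lambda_j p^*), \qquad x_{ij}(p)\, x_{ij}(q) = x_{ij}(p + q), \\
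[x_{ij}(p), x_{jk}(q)] &= x_{ik}(p q) \text{ for } i \neq \pm k, \\
[x_{ij}(p), x_{kl}(q)] &= 1 \text{ for } \{-i, j\} \cap \{k, -l\} = \varnothing,
\end{aligned}
\end{equation}
and
\begin{align}
x_i(u)\, x_i(v) &= x_i(u \dotplus v), \qquad [x_{-i, j}(p), x_{ji}(q)] = x_i(\phi(\lambda_i p q)), \notag \\
[x_i(u), x_j(v)] &= x_{-i, j}(-\lambda_i \langle u, v \rangle) \text{ for } i \neq \pm j, \notag \\
[x_i(u), x_{jk}(p)] &= 1 \text{ for } i \notin \{j, -k\}, \notag \\
\up{x_{ij}(-p)}{x_i(u)} &= x_j(u \cdot p)\, x_{-i, j}(\lambda_i \rho(u) p)\, x_i(u), \label{Z} \tag{Z}
\end{align}
where $\lambda_i = 1$ for $i > 0$ and $\lambda_i = \lambda$ for $i < 0$. We have $\langle u \cdot p, v \rangle = p^* \langle u, v \rangle$, and there is $\iota \in \Delta$ with $\rho(\iota) = 1$ and $\langle \iota, \iota \rangle = -1 - \lambda$.

For $\Phi = \mathsf B_\ell$ we have $R = \Lambda$, $\lambda = 1$, $\phi = 0$, and $(\Delta, \rho)$ is a quadratic module. For $\mathsf C_\ell$ and $\mathsf{BC}_\ell$ let $J \leq \Delta$ correspond to the roots $2 \e_i$, so $\langle J, \Delta \rangle = 0$. We take the Weyl element defining $\iota$ from such a root. Then $\iota \in J$ and $\lambda = -1$. Moreover, $J$ is a $\Lambda$-module, the maps $\phi \colon R \to J$, $\rho \colon J \to R$, and $(-) \cdot p \colon J \to J$ are linear, and $u \cdot q = q^2 u$ for $u \in J$, $q \in \Lambda$.

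For $\Phi = \mathsf A_\ell$ the generators are $x_{ij}(p)$ with $1 \leq i \neq j \leq \ell + 1$ and $p$ in an Azumaya algebra $R$. In this case (\ref{L}) denotes the usual linear Steinberg relations.

Let $\Phi_0 = \{\alpha \in \Phi \mid 2 \alpha \notin \Phi\}$. In all these cases the elements $x_{ij}(q)$ and $x_i(q \iota)$ for $q \in \Lambda$ satisfy the split Steinberg relations of type $\Phi_0$. We call them \textit{scalar} root elements.

For $\Phi = \mathsf F_4$ the long root subgroups are parametrized by $R = \Lambda$ and the short ones by a composition algebra $S$. Scalar root elements are those with parameters in $\Lambda$. Each short root lies in exactly one of the three subsystems of type $\mathsf B_4$, and we parametrize it as above with $\Delta = S$. For short roots at the angle $2 \pi / 3$ we have $[x_\alpha(u), x_\beta(v)] = x_{\alpha + \beta}(N_{\alpha \beta}(u, v))$, where $N_{\alpha \beta}$ is the product in $S$ up to signs, order, and conjugations.

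\subsection{Deep systems and lattices}

A \textit{deep system} in $\Lambda$ is a downward directed family $\cA$ of finitely generated subrings, each containing an invertible element of $\Lambda$, such that for every $A \in \cA$
\begin{itemize}
\item[(D1)] for every $c \in \Lambda$ there is $A' \in \cA$ with $c A' \subseteq A$;
\item[(D2)] there is $A' \in \cA$ such that for every $c \in \Lambda$ we have $c (A')^m \subseteq A$ for large $m$.
\end{itemize}
A statement holds for \textit{deep} elements or rings if it holds for all those contained in some member of $\cA$. By (D1) every power $A^m$ contains a member of $\cA$.

Let $A_0 \subseteq \Lambda$ be a finitely generated subring. A \textit{lattice over $A_0$} is a family $X$ of subgroups $X_\alpha \leq P_\alpha(\Lambda)$ with the following properties.
\begin{itemize}
\item It is given by a subring $\cR \subseteq R$ and, if present, a subgroup $\cD \leq \Delta$ or $\cS \leq S$.
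\item It is closed under the commutator formulae and scaling by $A_0$, and it contains the scalar root elements with parameters in $A_0$.
\item All $X_\alpha$ are finite $A_0^+$-modules, with $X_\alpha / X_{2 \alpha}$ in place of $X_\alpha$ if $2 \alpha \in \Phi$.
\end{itemize}
Since $A_0^+$ is finite over the subring generated by squares, $\cD$ is generated by $U \cup U \cdot A_0$ for a finite set $U$. The group $\St(X)$ is defined in the obvious way. For a closed set of roots $P$ we write $\St(X_P)$ when only the roots from $P$ are used.

Let $\mathfrak b \subseteq A_0$ be an ideal such that $A_0 / \mathfrak b$ is a finitely generated group. Let $\mathfrak b X$ be generated by the $\mathfrak b$-multiples of elements of $X$; in $\cD$ we take both $\cD \cdot \mathfrak b$ and $\mathfrak b (\cD \cap J)$. The commutator formulae are homogeneous, so they send pairs from $X \times \mathfrak b X$ to $\mathfrak b X$. The groups $X_\alpha / (\mathfrak b X)_\alpha$ are finitely generated, and $\mathfrak b X$ is a lattice over $\mathfrak b A_0$. The last ring is finitely generated by the Artin--Tate lemma.

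\begin{lemma}
\label{lattice}
Let $A \in \cA$. For every deep $A_0 \in \cA$ there is a lattice $X$ over $A_0$ with coordinates in $A$ such that each $A_0^m X$ contains all root elements with deep coordinates. If $R = \Lambda$, then we may take $\cR = A_0$.
\end{lemma}
\begin{proof}
Consider the types $\mathsf C_\ell$ and $\mathsf{BC}_\ell$. Choose finitely generated additive subgroups $\mathfrak r = \mathfrak r^* \leq R$ and $\mathfrak j \leq J$ spanning these modules, with $\rho(\mathfrak j) \subseteq \mathfrak r$ and $\phi(\mathfrak r) \subseteq \mathfrak j$. This is possible because $\rho(\phi(p)) = p + p^*$ and $\rho(J)$ is fixed by the involution. Let $\mathfrak u \subseteq \Delta$ lift a basis of $\Delta / J$. Take an invertible $\eps \in A_0$ whose products with all structure constants of these generators lie in $A_0$. Put $\cR = A_0 + \eps A_0^+ \mathfrak r$, and let $\cD$ be generated by $A_0 \iota$, $\eps A_0^+ \mathfrak j$, and $\mathfrak u \cdot \eps A_0^+$.

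For $\mathsf A_\ell$ use the same $\cR$. For $\mathsf F_4$ use this formula for $\cS$. For $\mathsf B_\ell$ put $\cD = A_0 \iota + \eps A_0^+ \mathfrak u$ with a basis $\mathfrak u$ of $\Delta$. The claims about coordinates follow from (D1).
\end{proof}

Call a set $P = \{\alpha \in \Phi \mid f(\alpha) \geq 0\}$ defined by a linear form $f$ \textit{admissible} if its Levi part $P \cap -P$ is irreducible of rank $\ell - 1$.

\begin{lemma}
\label{fg}
Let $X$ be a lattice. Then $\St(X)$ is finitely generated, and so is the group given by the generators and relations of any subsystem of type $\mathsf A_2$. If $\Phi$ is of type $\mathsf A_\ell$, $\mathsf C_\ell$, or $\mathsf{BC}_\ell$, or if $X$ is the scalar lattice of a split group of type $\mathsf B_\ell$, then $\St(X_P)$ and $\St(X_{P \cap -P})$ are finitely generated for admissible $P$.
\end{lemma}
\begin{proof}
Define degrees of parameters using fixed generators of $A_0$ and of the modules. The identity $[x_{ik}(p), x_{kj}(q)] = x_{ij}(p q)$ with $q \in A_0$ lowers the degree in any $\mathsf A_2$. The identity (\ref{Z}) expresses $x_j(u \cdot q)$ through $x_i(u)$ and elements of the form $x_{\pm i, j}(p)$. These identities deal with $\Phi$, with the Levi parts covered by them, and with the radicals once the Levi part is done.

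It remains to consider Levi parts $\mathsf C_2$ and $\mathsf{BC}_2$, including the split $\mathsf B_2 \cong \mathsf C_2$. Every monomial is a square up to a factor of bounded degree. So (\ref{Z}) with $u \in J$ of bounded degree and $p \in A_0$ reduces elements of $J$ of degree $n$ to elements of $\cR$ of degree at most $n / 2 + O(1)$. On the other hand, (\ref{Z}) with $u = q \iota$ and $p$ a generator reduces elements of $\cR$ of degree $n$ to elements of $J$ of degree at most $n + O(1)$. We conclude by induction.
\end{proof}

\section{Action on Steinberg pro-groups}
\label{s-action}

\begin{lemma}
\label{dilation}
Let $G$ have an isotropic pinning of rank at least $3$ over $\Lambda$, let $B = \Lambda[\eps]$, and let $\delta_N$ be the substitution $\eps \mapsto \eps^N$.
\begin{enumerate}
\item If $w \in \St(B)$ is trivial at $\eps = 0$, then $\delta_N(w)$ comes from $\St(\eps B)$ for large $N$.
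\item If $v \in \St(\eps B)$ is trivial in $\St(B)$, then $\delta_N(v) = 1$ in $\St(\eps B)$ for large $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
The element $w$ is a product of $\St(\Lambda)$-conjugates of root elements with coordinates in $\eps B$. By (F2) a root element with coordinates in $\eps^N B$ is a product of root elements not anti-parallel to a given $\beta$, with coordinates in $\eps^{N'} B$, where $N' \to \infty$ as $N \to \infty$. We can conjugate these factors by $x_\beta(c)$ using the commutator formula. The first claim follows by induction on the lengths of the conjugating words.

For the second claim let $\mathfrak S$ be the group of points of the group object from (F2) with values in the pro-set of large integers $N$. A sequence of root elements whose coordinates tend to zero $\eps$-adically defines an element of $\mathfrak S$. If a product of such elements is trivial, then its $N$-th term is trivial in $\St(\eps B)$ for large $N$. Write $u \in P_\alpha(B)$ as $u_+ \dotplus u_0$, where $u_0$ is the value at $\eps = 0$. By (F2) the formula
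\[
x_\alpha(u) \mapsto \bigl( x_\alpha(\delta_N(u_+)) \bigr)_N \, x_\alpha(u_0)
\]
respects the Steinberg relations, so it defines a homomorphism $\St(B) \to \mathfrak S \rtimes \St(\Lambda)$. It sends the image of $v$ to $(\delta_N(v))_N$.
\end{proof}

Let $y$ be a tuple of variables. A word in root elements over $\Lambda[y]$ is \textit{small} if all its coordinates have zero constant term. Consider two isotropic pinnings of $G$, with the groups $\St(-)$ and $\St'(-)$, and an element $g \in G(\Lambda)$. By (F1) conjugation by $g$ gives isomorphisms $\sigma \colon \St(\Lambda[y]) \to \St'(\Lambda[y])$ commuting with substitutions. By lemma \ref{dilation} there are $N$ and small words $W_\alpha$ such that
\begin{equation}
\label{W}
\sigma(x_\alpha(\eps^N y)) = W_\alpha(\eps, y).
\end{equation}
Here $y$ is the tuple of coordinates. Note that $N$ does not depend on any deep system.

\begin{lemma}
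\label{action}
For every deep system $\cA$ there is a morphism of pro-groups $\sigma_* \colon (\St(A))_{A \in \cA} \to (\St'(A))_{A \in \cA}$ over $\sigma$ such that for every $A$ we have $\sigma_*(x_\alpha(\eps^N b)) = W_\alpha(\eps, b)$ in $\St'(A)$ for deep $\eps$ and $b$. The map $\sigma \mapsto \sigma_*$ preserves identities and compositions.
\end{lemma}
\begin{proof}
We first show the following.
\begin{itemize}
\item[$(*)$] If a small word $v(y)$ is trivial in $\St'(\Lambda[y])$, then $v(a) = 1$ in $\St'(A)$ for deep $a$.
\end{itemize}
By lemma \ref{dilation} applied to $v(\eps y)$, some $v(\eps^{N'} y)$ has a finite derivation with coordinates in $\eps \Lambda[y, \eps]$. Substitute a deep invertible element for $\eps$ and put $y = \eps^{-N'} a$. For deep $a$ all these coordinates lie in $A$.

For $w \in \St'(\Lambda[y])$ with $w(0) = 1$ choose a small word $W(\eps, y)$ representing $w(\eps^N y)$. Put $w[a] = W(\eps, \eps^{-N} a) \in \St'(A)$, where $\eps$ is deep and invertible and $a$ is deep enough depending on $\eps$. If $(W', N')$ is another choice, then $W(\eps, {\eps'}^{N'} y) = W'(\eps', \eps^N y)$. By $(*)$ the value $w[a]$ is independent of the choices for deep $a$, and $w[\eps^N b] = W(\eps, b)$ for all deep $\eps$ and $b$. Again by $(*)$, for deep $a$ we have $(w w')[a] = w[a]\, w'[a]$, $(w \circ f)[a] = w[f(a)]$ for polynomial maps with $f(0) = 0$, and $w[a] = w(a)$ if $w$ is a small word.

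Put $\sigma_*(x_\alpha(a)) = \sigma(x_\alpha(y))[a]$. The Steinberg relations are specializations of finitely many small words, so they are preserved on a deep $\St(A')$. Finally, $\sigma_*(w[a]) = \sigma(w)[a]$ for deep $a$, and this gives functoriality.
\end{proof}

\section{Local finite presentability}
\label{s-local}

In this section $G$ is as in \S\ref{s-coord} and $\cA$ is a deep system in $\Lambda$. Our goal is proposition \ref{local} below.

\subsection{Split groups}

\begin{lemma}
\label{split}
If $G$ is split and $A \in \cA$, then $\St(A') \to \St(A)$ is compact for deep $A' \in \cA$.
\end{lemma}
\begin{proof}
We may regard $G$ as a Chevalley group over $\Z$. Let $P = \Z[y_1, \ldots, y_k]$ with the augmentation ideal $P_+$. Let $Q$ be the group with generators $z_\alpha(g, f)$ for $g \in G(\Z)$, $f \in P_+$ and the following relations.
\begin{itemize}
\item For fixed $g$ the elements $z_\alpha(g, f)$ satisfy the Steinberg relations.
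\item $z_\alpha(g\, t_\beta(c), f) = \prod_\gamma z_\gamma(g, f_\gamma)$ for $c \in \Z$ and $\beta \neq -\alpha$, where $\up{x_\beta(c)}{x_\alpha(f)} = \prod_\gamma x_\gamma(f_\gamma)$ is the commutator formula.
\end{itemize}
It is the direct limit of the groups $Q_d$ given by the generators and relations with polynomials of degree at most $d$. The group $G(\Z)$ acts on them by left translation of $g$, and $x_\alpha(f + c) \mapsto z_\alpha(1, f)\, x_\alpha(c)$ is a homomorphism $\St(P) \to Q \rtimes \St(\Z)$. By (F4) it factors through some $Q_d \rtimes \St(\Z)$. Hence $\St(P_+) \to Q$ factors through $Q_d$.

Let now $g \in G(\Z[G])$ be the generic element and $t$ be a variable. By lemma \ref{dilation} we have $\up g{x_\alpha(\eps^N t)} = V_\alpha(g, t, \eps)$ for words $V_\alpha$ with coordinates divisible by $\eps$. The generic forms of the relations of $Q$ and the equalities $V_\alpha(1, t, \eps) = x_\alpha(\eps^N t)$ are finitely many identities between such words. By the same lemma, after replacing $\eps$ by its power and enlarging $N$ accordingly, they have derivations with all coordinates divisible by $\eps$. So
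\[
z_\alpha(g, f) \mapsto V_\alpha\bigl( g, \eps^{-N} f(\eps^N y), \eps \bigr)
\]
is a homomorphism $Q \to \St(\eps P[\eps])$, and its composition with $\St(P_+) \to Q$ is the substitution $y \mapsto \eps^N y$. The number $N$ is independent of $k$.

For the relations of $Q_d$ the specialized derivations have coordinates of bounded degree. Thus $Q_d \to \St(\eps P[\eps])$ factors through $\St(F)$ for a finitely generated additive subgroup $F \leq \eps P[\eps]$. The homomorphism $\St(F) \to \St(\eps P[\eps])$ is compact, because it factors through the amalgam of the finitely generated nilpotent groups $\langle x_\alpha(F), x_\beta(F) \rangle$, $\beta \neq -\alpha$, along the subgroups $x_\alpha(F)$.

Now substitute an invertible element of $A$ for $\eps$. Let $\eps^{-N} A' \subseteq A$ and $a_1, \ldots, a_k$ generate $A'$. We have shown that the composition $\St(P_+) \to \St(A') \to \St(A)$ given by $y_i \mapsto a_i$ is compact. The first map is onto, and its kernel is normally generated by $x_\alpha(I)$, where $I = \Ker(P_+ \to A')$. The ideal $I$ is a finite module over $\Z[y_1^2, \ldots, y_k^2]$. By the relations in $\mathsf A_2$ and (\ref{Z}), the kernel is normally generated by the root elements with parameters from a finite generating set of this module. It remains to impose their triviality.
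\end{proof}

\subsection{Linear relations}

Let $\Phi$ be of type $\mathsf A_\ell$, $\mathsf B_\ell$, $\mathsf C_\ell$, or $\mathsf{BC}_\ell$. Fix a finite set $E$ of invertible elements of $R$, with $E = \{1\}$ for $\mathsf B_\ell$.

\begin{lemma}
\label{linear}
For every $A \in \cA$ there are $A_1 \in \cA$ and a homomorphism $\pi \colon \Gamma \to \St(A)$ from a finitely presented group with the following properties, where $M = \sum_{e \in E} e A_1^2$.
\begin{enumerate}
\item The elements $x_{ij}(p)$ for $p \in M$ have lifts in $\Gamma$ satisfying all relations (\ref{L}) with parameters in $M$.
\item Suppose that $\Phi \neq \mathsf A_\ell$ and $u \in \Delta$ has deep coordinates. Then finitely many relations make any given lift of $x_i(u)$ commute with the lifts of all $x_{jk}(M)$, $i \notin \{j, -k\}$. This remains true after imposing relations and adjoining lifts.
\end{enumerate}
\end{lemma}
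\begin{proof}
We may assume that $1 \in E$ and that $E$ is closed under the involution, if there is one. Let $E_1 = E E$. Consider tuples $d = (d_i)$ of invertible elements of $R$, with $d_{-i} = (d_i^*)^{-1}$ if there are negative indices. In the octonion case the entries of every tuple, and of every pair of tuples compared below, lie in a subalgebra generated by two elements of $E_1$, which is associative. The substitution
\[
x_{ij}(p) \mapsto x_{ij}(d_i p d_j^{-1}), \quad x_i(u) \mapsto x_i(u \cdot d_i^{-1})
\]
preserves the relations between scalar root elements. So it gives a homomorphism from the split group $\St(\Phi_0, A_1)$ to $\St(A)$, which is compact for deep $A_1$ by lemma \ref{split}. Only finitely many tuples occur below. Let $\Gamma$ be the free product of the corresponding finitely presented groups and $x_{ij}^d(q) \in \Gamma$ be the images of the generators.

By lemma \ref{fg} we can impose the following identifications.
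\begin{itemize}
\item If $d$ and $d'$ differ only at the indices $\pm m$, then $x^d_{ij} = x^{d'}_{ij}$ for $i, j \neq \pm m$. Indeed, the two homomorphisms to $\St(A)$ agree on an irreducible Levi part of rank $\ell - 1$.
\item If $d'_i = d_i c$ with a fixed $c$ for three indices with distinct absolute values, then $x^d$ and $x^{d'}$ agree on the corresponding subsystem $\mathsf A_2$.
\end{itemize}
For $a \in E_1$ let $x_{ij}(a, q) = x^d_{ij}(q)$, where $d_i = a$ and the entries outside $\pm i$ are $1$. Then $x^d_{ij}(q) = x_{ij}(a, q)$ whenever $d_i d_j^{-1} = a$. To see this, choose a third index $k$ and change $d_k$ to $d_j$, multiply $d_i$, $d_j$, $d_k$ by $d_j^{-1}$, and change the remaining entries to $1$ one at a time.

Any two elements $x_{ij}(a, q)$ and $x_{kl}(b, q')$ with distinct roots from a commutator relation in (\ref{L}) come from a single tuple. For example, $(d_i, d_j, d_k) = (a, 1, b^{-1})$ gives
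\[
[x_{ij}(a, q), x_{jk}(b, q')] = x_{ik}(a b, q q') \quad \text{for } a, b, a b \in E_1.
\]
In the same way we get the symmetry relation and the commutation relations for distinct roots. Writing $x_{ij}(b, q' q'') = [x_{ik}(b, q'), x_{kj}(1, q'')]$, we also get commutation for equal roots if the scalars lie in $A_1^2$.

Thus there are homomorphisms $\chi_{ij} \colon (A_1^2)^{E_1} \to \Gamma$, $(q_a)_a \mapsto \prod_a x_{ij}(a, q_a)$, and $[\chi_{ij}(t), x_{jk}(1, q)] = \chi_{ik}(t q)$ for $q \in A_1$. The kernel of $(A_1^2)^{E_1} \to R$ is a finite $A_1^+$-module, so finitely many relations make all $\chi_{ij}$ vanish on it. This defines the lifts, and (\ref{L}) follows by biadditivity.

For the second claim let $P \subseteq \Phi_0$ be the admissible set defined by $(\e_i, -)$. In the types $\mathsf C_\ell$ and $\mathsf{BC}_\ell$ the element $x_i(u)$ commutes with the image of the split group of $P$ for every $d$. In the type $\mathsf B_\ell$ we have $\langle u, \iota \rangle \in A_1$, so the commutator formula with $x_i(u)$ defines an automorphism of this split group fixing all $x_{jk}(q)$. In both cases the split group is finitely generated, and we impose that the lift acts on its images in the same way.
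\end{proof}

\subsection{The cases of $\mathsf B_\ell$, $\mathsf C_\ell$, and $\mathsf{BC}_\ell$}

We need a simple identity. Suppose that $g_1 g_2$ commutes with $h_1 h_2$ and $[g_1, g_2] = [h_1, h_2] = [g_1, h_1] = [g_2, h_2] = 1$. Then $g_2 h_1 g_1 h_2 = h_1 g_2 h_2 g_1$, that is,
\begin{equation}
\label{swap}
[g_2^{-1}, h_1^{-1}] = [h_2, g_1].
\end{equation}

\begin{lemma}
\label{b}
In the notation of lemma \ref{linear} let $\Phi \neq \mathsf A_\ell$ and $X$ be a lattice over a ring $A_0$ with deep coordinates and $\cR \subseteq M$. Then $\St(A_0^m X) \to \St(A)$ is compact for large $m$.
\end{lemma}
\begin{proof}
We start with $\Gamma$ from lemma \ref{linear}. Below $i$, $j$, $k$, $l$ have distinct absolute values, $z$, $z'$, $z''$ run over a finite generating set of $A_0$, and $\bullet$ denotes a parameter from $\cR$ whose value is irrelevant. We often use that $\pi$ is injective on a product of pairwise commuting subgroups $x_{ij}(\cR)$.

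An \textit{$i$-element} is $\xi \in \Gamma$ with $\pi(\xi) = x_i(u)$ for some $u \in \cD$. It is \textit{good} if it commutes with all $x_{ab}(\cR)$, $i \notin \{a, -b\}$. An $i$-element and a $j$-element are \textit{compatible} if their commutator lies in $x_{-i, j}(\cR)$. Any finite number of such elements can be made good and compatible. For $p \in \cR$ define the $j$-element $\xi \cdot_j p$ over $x_j(u \cdot p)$ by
\[
\up{x_{ij}(-p)} \xi = (\xi \cdot_j p)\, x_{-i, j}(\lambda_i \rho(u) p)\, \xi.
\]

\textit{Step 1.} Let $\xi$ be a good $i$-element, $c, p \in \cR$, and $\zeta = [x_{ij}(-p), \xi]$. We claim the following.
\begin{itemize}
\item[(a)] $\xi \cdot_j p$ commutes with $x_{kl}(\cR)$, $x_{kj}(\cR)$, and $x_{ki}(\cR)$.
\item[(b)] If a good $k$-element $\eta$ is compatible with $\xi$, then it is compatible with $\xi \cdot_j p$.
\item[(c)] If $\xi \cdot_k c$ is good and compatible with $\xi$, then $\xi \cdot_j p$ commutes with $x_{ik}(c)$.
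\item[(d)] If $\xi \cdot_j c p$ commutes with $x_{ik}(c)$, then $(\xi \cdot_k c) \cdot_j p = \xi \cdot_j c p$.
\end{itemize}
The first two subgroups in (a) commute with $\xi$ and $x_{\pm i, j}(\cR)$. The third one commutes with $\xi$ and $x_{-i, j}(\cR)$, and it multiplies $x_{ij}(-p)$ by $x_{kj}(\bullet)$, which does not change $\zeta$. For (b), using (a) we get
\[
\up \eta \zeta = [x_{ij}(-p), x_{-k, i}(\bullet)\, \xi] = x_{-k, j}(\bullet)\, \zeta.
\]
Now put $\eta = \xi \cdot_k c$ and $g = x_{ik}(-c)$, so that
\begin{equation}
\label{eta}
\up g \xi = \eta\, x_{-i, k}(a)\, \xi
\end{equation}
for some $a$. Under the assumption of (c) we have $\up g \zeta = [x_{ij}(-p), \eta\, x_{-i, k}(a)\, \xi] = x_{-k, j}(\bullet)\, \zeta$ by (a) and (b). So $g$ multiplies $\xi \cdot_j p$ by an element of $x_{-k, j}(\cR)$, and applying $\pi$ we see that this element is trivial. For (d) conjugate (\ref{eta}) by $x_{kj}(-p)$. The two sides become
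\[
(\xi \cdot_j c p)\, x_{-k, j}(\bullet)\, x_{-i, j}(\bullet)\, \eta\, x_{-i, k}(a)\, \xi
\quad \text{and} \quad
(\eta \cdot_j p)\, x_{-k, j}(\bullet)\, \eta\, x_{-i, j}(\bullet)\, x_{-i, k}(a)\, \xi.
\]
Since $\eta$ commutes with $x_{-i, j}(\cR)$ by (a), the claim follows by applying $\pi$.

Call $\xi$ \textit{very good} if in addition all $\xi \cdot_k z$ are good and compatible with $\xi$. Then $\xi \cdot_j z p = (\xi \cdot_k z) \cdot_j p$ for all $k$ by (c) and (d). Applying (a) to all these expressions, we see that $\xi \cdot_j z p$ is good. Hence the conclusion of (d) holds whenever $c \in z \cR$.

\textit{Step 2.} Put $y_j^i(a, b) = [x_{-j, i}(a), x_{ij}(b)]$. As in (a), this $j$-element commutes with $x_{kl}(\cR)$, $x_{kj}(\cR)$, $x_{ki}(\cR)$, and $x_{ik}(\cR)$. Conjugating $[x_{-j, k}(-a), x_{ij}(b)] = 1$ by $x_{ki}(q)$ for $q \in A_0$ and using (\ref{swap}), we get
\[
y_j^i(a q, b)^{-1} = y_j^k(a, -q b).
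\]
Hence $y_j^i(a q, b)$ is good. It follows that $y^i_j$ is biadditive on $A_0 \cR \times \cR$ and $y_j^i(a q, b) = y_j^k(a, q b)$ for $a \in A_0 \cR$. For such $a$ we then have
\[
y_j^i(a q q', b) = y_j^k(a q, q' b) = y_j^i(a, q q' b) = y_j^k(a q q', b).
\]
Let $\cR' = A_0^3 \cR$. We have obtained a homomorphism $y_j \colon \cR' \otimes_{A_0^+} \cR' \to \Gamma$ independent of the upper index. Its image $C_j$ consists of good $j$-elements and commutes with all good $j$-elements. It also commutes with all good $i$-elements, as one sees using the upper index $k$.

\textit{Step 3.} Let $U \cup U \cdot A_0$ generate $\cD$ with $U$ finite. Adjoin lifts $\xi_i(u)$ of $x_i(u)$ for $u \in U$ and make them pairwise compatible. Make all $\xi_i(u)$ and $\xi_i(u) \cdot_k z$ very good, and impose $(\xi_i(u) \cdot_k z) \cdot_i z' = \xi_k(u) \cdot_i z z'$. By step 1,
\[
\xi_i(u) \cdot_j z z' p = \bigl( (\xi_i(u) \cdot_k z) \cdot_i z' \bigr) \cdot_j p = (\xi_k(u) \cdot_i z z') \cdot_j p = \xi_k(u) \cdot_j z z' p.
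\]
So for $p \in z z' z'' \cR$ the good element $\theta_j(u, p) = \xi_i(u) \cdot_j p$ is independent of $i$. Let $Z_j$ be generated by these elements and $C_j$. The subgroup $C_j$ is central in it.

By (b), the element $\theta_i(u, p) = \xi_j(u) \cdot_i p$ is compatible with $\xi_k(v)$, and hence with $\theta_j(v, p') = \xi_k(v) \cdot_j p'$. Thus all elements of $Z_i$ are compatible with all elements of $Z_j$.

Next let $\theta = \theta_j(u, p)$. We have $\up \theta{\xi_k(v)} = x_{-j, k}(a)\, \xi_k(v)$ with $a \in \cR'$, so conjugation by $\theta$ multiplies $\theta_j(v, p')$ by $[x_{kj}(-p'), x_{-j, k}(a)] \in C_j$. Also, if $\xi \cdot_j p'$ is good, then the definition gives
\[
\xi \cdot_j (p + p') = (\xi \cdot_j p')\, [x_{ij}(-p), x_{-i, j}(\lambda_i \rho(u) p')]\, (\xi \cdot_j p)
\]
for $\xi = \xi_i(u)$. Therefore $Z_j / C_j$ is abelian, and $\theta_j$ extends to an epimorphism $(\cR')^U \to Z_j / C_j$.

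Finally, let $r \in \cR'$. We have $\theta_i(u, p) \cdot_j r = \theta_j(u, p r)$ by step 1. Moreover,
\[
\up{x_{ij}(-r)}{y_i(a \otimes b)} = [x_{-j, k}(\pm r^* a)\, x_{-i, k}(a),\ x_{kj}(b r)\, x_{ki}(b)]
\]
with a sign depending only on the indices. The four mutual commutators on the right commute with all four factors, so $y_i(a \otimes b) \cdot_j r = y_j(\pm r^* a \otimes b r)$. By the compatibility of $Z_i$ with $Z_j$, it follows that $(-) \cdot_j r$ is a homomorphism $Z_i \to Z_j$.

\textit{Step 4.} Let $N \leq \Ker(\pi)$ be a normal subgroup of $\Gamma$. Consider the preimage of $N \cap C_j$ in $\cR' \otimes_{A_0^+} \cR'$ and the preimage of $(N \cap Z_j) C_j / C_j$ in $(\cR')^U$. For $\zeta \in N \cap Z_j$ we have $\zeta \cdot_i z^4 = [x_{ji}(-z^4), \zeta] \in N$. Applying such an operation twice, we see that both preimages are modules over the unital ring generated by all $z^{16}$. The ambient modules are finite over this Noetherian ring. Choose finitely many elements of the groups $\Ker(\pi) \cap Z_j$ representing generators of these preimages for $N = \Ker(\pi)$. Their normal closure has the same preimages, so it contains all $\Ker(\pi) \cap Z_j$.

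After imposing their triviality, $\pi$ maps $Z_j$ isomorphically onto $x_j(\cD')$, where $\cD'$ is generated by $U \cdot \cR'$ and $\phi(\cR' \cR')$. By steps 2 and 3 the subgroups $x_{ij}(\cR')$ and $Z_j$ satisfy all Steinberg relations. Finally, $(\cR', \cD')$ contains $A_0^m X$ for large $m$. Here for $\cD \cap J$ we use that $z^8 u = u \cdot z^4$.
\end{proof}

\subsection{The case of $\mathsf F_4$}

\begin{lemma}
\label{f4}
Let $\Phi = \mathsf F_4$, $A \in \cA$, and $X$ be a lattice over $A_0$ from lemma \ref{lattice} with deep coordinates. Then $\St(A_0^m X) \to \St(A)$ is compact for large $m$.
\end{lemma}
\begin{proof}
Apply lemma \ref{b} to the three subsystems $\mathsf B_4$ and amalgamate the results along the finitely generated subgroup generated by the long root elements. Replace $X$ by $A_0^m X$ and $A_0$ by $A_0^{m + 1}$. We obtain lifts of all root subgroups of $X$ satisfying all Steinberg relations except those for two short roots at the angle $\pi / 3$ or $2 \pi / 3$. Let $r(\alpha, \beta; u, v)$ mean that the relation for $x_\alpha(u)$ and $x_\beta(v)$ holds in $\Gamma$. Below $u, v \in \cS$ and $a, q \in A_0$. The Weyl group is transitive on ordered pairs of short roots at each of these angles, so it suffices to exhibit auxiliary roots for one pair.

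Let $\alpha = \e_1$ and $\beta = \frac 1 2 (1, 1, 1, 1)$. The element $x_\alpha(\pm u q)$ is a word in $x_{\e_2}(u)$ and long root elements with the roots $\e_1 \pm \e_2$, and the latter commute with $x_\beta(v)$. So $r(\e_2, \beta; u, v)$ implies $r(\alpha, \beta; u q, v)$. By symmetry, finitely many relations give all those for the angle $\pi / 3$. After that the remaining conditions $r$ are closed under sums and signs in each parameter.

Now let $\alpha = \e_1$ and $\beta = \frac 1 2 (-1, 1, 1, 1)$. Put $\gamma = \e_1 - \e_2$ and conjugate $[x_{\alpha - \gamma}(u), x_\beta(v)] = 1$ by $x_\gamma(q)$. The long root subgroups of $\e_1 + \e_2$ and $\e_3 + \e_4$ commute with everything that appears. Modulo these subgroups we may apply (\ref{swap}), and $\pi$ is injective on their product with $x_{\alpha + \beta}(\cS)$. Hence $r(\alpha, \beta; u q, v)$ is equivalent to $r(\alpha - \gamma, \beta + \gamma; u, v q)$. Repeating this with $-\gamma$, we get
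\begin{equation}
\label{shift}
r(\alpha, \beta; u a^2, v) \Leftrightarrow r(\alpha, \beta; u, v a^2).
\end{equation}

Next put $\gamma = \e_2 + \e_3$, $\beta' = \beta - \gamma$, and $\delta = \alpha + \beta'$. Suppose that $r(\alpha, \beta'; u, v)$ holds and let $w = N_{\alpha \beta'}(u, v)$. The root subgroups of $\beta$, $\alpha + \beta$, $\e_4$, and $\e_4 \pm \e_1$ generate an abelian group $V$ on which $\pi$ is injective. Conjugate the known relation for $x_{\beta'}(v)$ and $x_\gamma(q)$ by $x_\alpha(u)$. Since $x_\alpha(u)$ fixes $x_\gamma(q)$ and multiplies $x_{\beta'}(v)$ by $x_\delta(w)$, we get
\[
\up{x_\alpha(u)}{x_\beta(\pm v q)} \in \up{x_\delta(w)}{x_\beta(\pm v q)}\, V.
\]
Thus, assuming $r(\alpha, \beta'; u, v)$, we have
\begin{equation}
\label{twist}
r(\alpha, \beta; u, v q) \Leftrightarrow r(\delta, \beta; N_{\alpha \beta'}(u, v), v q).
\end{equation}
If both $r(\alpha, \beta'; u, v)$ and $r(\alpha, \beta'; u, v a^2)$ hold, then (\ref{shift}) and (\ref{twist}) give
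\[
r(\alpha, \beta; u, v a^4 q) \Leftrightarrow r(\delta, \beta; w, v a^4 q) \Leftrightarrow r(\delta, \beta; w a^2, v a^2 q) \Leftrightarrow r(\alpha, \beta; u, v a^2 q).
\]
Every monomial $\mu$ of large degree in the generators of $A_0$ has the form $a^4 q$ with monomials $a$, $q$ of positive degree. By induction, finitely many relations imply $r(\alpha, \beta; u, v \mu)$ for all obtuse pairs, all module generators $u$, $v$, and all monomials $\mu$. We have seen that monomials can be moved from the first parameter to the second one, so all relations hold.
\end{proof}

\subsection{The general case}

The algebra $R$ need not be spanned by invertible elements, even locally. For example, it may have the factor ring $\mathbb F_2 \times \mathbb F_2$. The next lemma removes this obstacle.

\begin{lemma}
\label{extension}
Let $\Phi$ be of type $\mathsf A_\ell$, $\mathsf C_\ell$, or $\mathsf{BC}_\ell$, $X$ be a lattice over $A_0$ with coordinates in $A$, and $\mathfrak b \subseteq A_0$ be an ideal such that $A_0 / \mathfrak b$ is a finitely generated group. If $\St(\mathfrak b X) \to \St(A)$ is compact, then so is $\St(X) \to \St(A)$.
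\end{lemma}
\begin{proof}
Let $Y = \mathfrak b X$ and $\St(Y) \to \Gamma \to \St(A)$ be a factorization. Adjoin lifts of finitely many elements $x_\alpha(b)$ generating each $X_\alpha$ modulo $Y_\alpha$. If $\alpha$ lies in the radical of an admissible set $P$, then the commutator formula with $x_\alpha(b)$ defines an automorphism of $\St(Y_P)$. Indeed, this group is normal in the semidirect product of the unipotent radical over $X$ with $\St(Y_{P \cap -P})$. By lemma \ref{fg} we can impose that the lift of $x_\alpha(b)$ acts by this automorphism.

For $\beta$ not anti-parallel to $\alpha$ there is such a $P$ containing $\beta$. If $\alpha = \e_j - \e_i$, take the form $(\e_j, -)$ or $(-\e_i, -)$. If $\alpha$ is a positive multiple of $\e_j$, take $(\e_j, -)$ unless $\beta = \e_k - \e_j$. In the last case take a form with the values $\pm 1$ on the basis that equals $1$ on $\e_j$ and $\e_k$.

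So for the set $\Sigma$ of roots in the cone spanned by two roots that are not anti-parallel, the lifts with roots in $\Sigma$ act correctly on the unipotent group $U_\Sigma(Y)$. The factor-group $U_\Sigma(X) / U_\Sigma(Y)$ is finitely generated nilpotent, hence finitely presented. Thus finitely many further relations extend $U_\Sigma(Y) \to \Gamma$ to $U_\Sigma(X)$ using the chosen lifts. These extensions agree on the groups $X_\alpha$ and define $\St(X) \to \Gamma$.
\end{proof}

\begin{prop}
\label{local}
Suppose that there are a finite set $E$ of invertible elements of $R$ and an ideal $\mathfrak m \subseteq \Lambda$ of finite index with $\mathfrak m R \subseteq \sum_{e \in E} \Lambda e$. Then for every $A \in \cA$ the homomorphism $\St(A') \to \St(A)$ is compact for deep $A' \in \cA$.
\end{prop}
\begin{proof}
For $\mathsf D_\ell$ and $\mathsf E_\ell$ this is lemma \ref{split}. For $\mathsf B_\ell$ and $\mathsf F_4$ combine lemma \ref{lattice} with lemmas \ref{b} and \ref{f4}.

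In the remaining cases take $A_1$ and $M$ from lemma \ref{linear}. By (D2) and lemma \ref{lattice} choose a lattice $X$ with deep coordinates over a ring $A_0$ such that for every $c \in \Lambda$ we have $c A_0^m \subseteq A_1^2$ for large $m$. The ideal $\mathfrak a = A_0 \cap \mathfrak m$ has finite index in $A_0$, and $\mathfrak a \cR$ is a finite $A_0^+$-submodule of $\sum_e \Lambda e$. Hence $\mathfrak a^m \cR \subseteq M$ for large $m$. Apply lemma \ref{linear} in the type $\mathsf A_\ell$, and lemma \ref{b} otherwise, to $\mathfrak a^m X$. We get that $\St(\mathfrak a^{m'} X) \to \St(A)$ is compact for large $m'$. By lemma \ref{extension} the same holds for $\St(X)$, and $X$ contains all root elements with deep coordinates.
\end{proof}

\section{Finite presentability of locally isotropic groups}
\label{s-global}

\begin{prop}
\label{global}
Let $K$ be a finitely generated commutative ring and $G$ be an adjoint group scheme over $K$ of local isotropic rank at least $3$ with constant irreducible absolute root system. Then $\elem_G(K)$ has a finitely presented central extension.
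\end{prop}
\begin{proof}
\textit{Step 1: the covering.} Every maximal ideal $\mathfrak m$ has a principal neighborhood where $G$ has an isotropic pinning as in \S\ref{s-coord}. Shrinking it, we may assume that $1 + m r$ is invertible for all $m$ and $r$ from finite generating sets of $\mathfrak m$ and $R$. Since $K / \mathfrak m$ is finite, the assumption of proposition \ref{local} holds there and on all smaller principal open subsets. So there are $s_1, \ldots, s_n \in K$ with $\sum_i s_i = 1$ such that the proposition applies over each $\Lambda_i = K_{s_i}$. Write $\St_i$ for the groups defined by the $i$-th pinning and put $\Lambda_{ij} = K_{s_i s_j}$.

Since $K$ is Noetherian, for $s \in K$ and large $m$ the ideal $s^m K$ embeds in $K_s$, and the congruence subgroup of $G(K)$ of this level embeds in $G(K_s)$. Root elements with coordinates in $s^{m'} K$ lie in this subgroup for large $m'$. We use these identifications without further comment.

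Choose $N$ that works in (\ref{W}) for all changes of pinnings $\tau_{ij} \colon \St_i \to \St_j$ over $\Lambda_{ij}$. Put
\[
D = 16 N, \qquad \delta_1 = \frac 1 {8 n (D + 1)}.
\]
Extend $s_1, \ldots, s_n$ to a finite generating family of $K$. For a formal monomial $w$ in this family let $|w|$ be its degree and $w_i$ be the exponent of $s_i$. For rational $0 < \delta < 1$ let $A_i(\delta, k) \subseteq K$ be spanned over $\Z$ by the monomials with $w_i \geq \delta |w|$ and $|w| \geq k$. For $i \neq j$ let $A_{ij}(\delta, \delta', k)$ be spanned by those that also satisfy $w_j \geq \delta' |w|$. By Gordan's lemma these are finitely generated rings.

Multiplying a monomial from such a cone by a fixed element of $\Lambda_i$, respectively $\Lambda_{ij}$, gives a sum of monomials whose exponents differ from the original ones by bounded amounts, provided that the degree is large. Therefore
\begin{align*}
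\mathcal B_i &= \{ A_i(\delta, k) \mid \delta < \delta_1 \}, \\
\cA_i &= \{ A_i(\delta, k) \mid \tfrac 1 {4 n} \leq \delta < \tfrac 1 {2 n} \}, \\
\cA_{ij} &= \{ A_{ij}(\delta, \delta', k) \mid \delta < \delta_1,\ \delta' < \tfrac 2 {3 n} \}
\end{align*}
are deep systems in $\Lambda_i$, $\Lambda_i$, and $\Lambda_{ij}$. Here $k$ runs over the integers that are large enough for the above identifications.

Applying proposition \ref{local} to all $\mathcal B_i$ and taking the free product, we obtain a finitely presented group $\Gamma$, rings $B_i \in \mathcal B_i$, and factorizations
\[
\St_i(B_i) \xrightarrow{f_i} \Gamma \xrightarrow{\pi} \elem_G(K)
\]
of the canonical maps. Deep members of $\cA_i$ lie in $B_i$, and deep members of $\cA_{ij}$ lie in $B_i \cap B_j$. So $f_i$ and $f_j$ define morphisms from the corresponding Steinberg pro-groups to $\Gamma$.

By lemmas \ref{lattice} and \ref{fg}, sufficiently deep transition maps of these pro-groups factor through finitely generated groups. Hence two morphisms from such a pro-group to $\Gamma$ that agree over $G(K)$ can be made equal by finitely many relations. We impose
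\begin{equation}
\label{glue}
f_i = f_j \circ (\tau_{ij})_* \quad \text{over } \cA_{ij}.
\end{equation}

\textit{Step 2: generation by deep elements.} Let $H_k \leq \Gamma$ be generated by all $f_i(x_\alpha(v))$ with the coordinates of $v$ in $A_i(\frac 1 {2 n}, k)$, for all $i$. We claim that for all large $k$
\begin{equation}
\label{deeper}
f_i(x_\alpha(v)) \in H_{2 k} \quad \text{if the coordinates of } v \text{ lie in } A_i(\tfrac 1 {4 n}, k).
\end{equation}
Multiply every monomial $w$ in the coordinates of $v$ by $(s_1 + \ldots + s_n)^{D |w|} = 1$ and expand. The resulting monomials, and their pairwise products, satisfy $w_i \geq 2 \delta_1 |w|$, $\sum_j w_j \geq \frac 3 4 |w|$, and $|w| \geq D k$. Now decompose $x_\alpha(v)$ using the group law. If $2 \alpha \in \Phi$, this introduces such pairwise products with fixed coefficients from $\Lambda_i$. So for large $k$ the element $x_\alpha(v)$ is, in $\St_i(B_i)$, a product of elements $x_\beta(w e)^{\pm 1}$, where $e$ is a basis vector and $w$ is a monomial with
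\[
w_i \geq \delta_1 |w|, \qquad w_j \geq \tfrac 2 {3 n} |w| \text{ for some } j, \qquad |w| \geq D k / 2.
\]
If $j = i$, then the image of such a factor lies in $H_{2 k}$. Otherwise let $\eps$ be the monomial whose exponents are those of $w$ divided by $2 N$ and rounded down, and write $w = \eps^N b$. Both $\eps$ and $b$ have degree at least $|w| / 3 N$, and their exponents are in the same proportions as those of $w$ up to $O(1 / k)$. Thus they lie in any prescribed member of $\cA_{ij}$ once $k$ is large. By (\ref{glue}) and lemma \ref{action},
\[
f_i(x_\beta(w e)) = f_j(W_\beta(\eps, b e)).
\]
The coordinates on the right are fixed polynomials over $\Lambda_{ij}$ in $\eps$ and $b$ without constant terms. For large $k$ they lie in $A_j(\frac 1 {2 n}, |w| / 4 N)$, and $|w| / 4 N \geq 2 k$. This proves (\ref{deeper}). In particular, $H = H_k$ is independent of $k$ for $k \geq k_0$, and it contains the images of all root elements with coordinates in $A_i(\frac 1 {4 n}, k_0)$.

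\textit{Step 3: surjectivity.} Every member of $\cA_i$ contains $A_i(\frac 1 {2 n}, k)$ for large $k$. By lemma \ref{action}, any $g \in G(K)$ conjugates the generators of $\pi(H_k)$ for large $k$ to products of root elements with coordinates in the rings $A_i(\frac 1 {4 n}, k_0)$. So $\pi(H)$ is normal in $G(K)$.

This subgroup contains the scalar root elements of the $i$-th pinning with the parameter $s_i^m$ for large $m$. Take their commutators with root elements with coordinates in $s_i^m K$, first in the subsystems $\mathsf A_2$ and then using (\ref{Z}). We see that $\pi(H)$ contains all root elements with coordinates in $s_i^{m'} K$ for large $m'$. By (F1), $\pi(H) = \elem_G(K)$. Hence we can impose that each generator of $\Gamma$ equals an element of $H$. Now $\Gamma = H_k$ for all $k \geq k_0$.

\textit{Step 4: centrality.} For $g \in \Gamma$ let $\sigma_g$ be the conjugation by $\pi(g)$. For all $i$ and all $g$ from a finite symmetric generating set of $\Gamma$ impose
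\[
\up g{f_i(-)} = f_i \circ (\sigma_g)_* \quad \text{over } \cA_i.
\]
By the functoriality in lemma \ref{action}, this equality of morphisms of pro-groups then holds for every $g \in \Gamma$. If $\pi(g) = 1$, then $(\sigma_g)_*$ is the identity, so $g$ commutes with $f_i(\St_i(A))$ for some $A \in \cA_i$ and each $i$. Thus $g$ commutes with $H_k = \Gamma$ for large $k$.
\end{proof}

\begin{theorem}
\label{main}
Let $K$ be a finitely generated commutative ring and $G$ be a reductive group scheme over $K$ of local isotropic rank at least $3$. Then $\St_G(K)$ and the universal central extension of $\elem_G(K)$ are finitely presented.
\end{theorem}
\begin{proof}
The second group is also the universal central extension of $\St_G(K)$, so by (F3) we may assume that $G$ is as in proposition \ref{global}. Let $\Gamma \to \elem_G(K)$ be a finitely presented central extension. Since $\elem_G(K)$ is perfect, the kernel maps onto the finitely generated group $\Gamma / [\Gamma, \Gamma]$. Factoring out finitely many elements of the kernel, we may assume that $\Gamma$ is perfect.

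Then the universal central extension of $\elem_G(K)$ is an extension of $\Gamma$ by the finitely generated abelian group $\mathrm H_2(\Gamma, \Z)$, so it is finitely presented. The group $\St_G(K)$ is its factor-group by the Schur multiplier of $\St_G(K)$, which is finite by (F3).
\end{proof}

\begin{theorem}
\label{elem}
Under the assumptions of theorem \ref{main} the following conditions are equivalent.
\begin{enumerate}
\item The group $\elem_G(K)$ is finitely presented.
\item The group $\elem_G(K)$ is of type $\mathrm{FP}_2$.
\item The Schur multiplier of $\elem_G(K)$ is finitely generated.
\item The group $\mathrm K_2^G(K) = \Ker(\St_G(K) \to G(K))$ is finitely generated.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications $1 \Rightarrow 2 \Rightarrow 3$ hold for all groups. Since $\St_G(K)$ is a perfect central extension of $\elem_G(K)$, the Schur multiplier of $\elem_G(K)$ maps onto $\mathrm K_2^G(K)$, and this gives $3 \Rightarrow 4$. The implication $4 \Rightarrow 1$ follows from theorem \ref{main}.
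\end{proof}

\end{document}
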